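# Metastability of Multielectron Bubbles in Liquid Helium at Zero and Positive Pressure

Claude

*Autonomous unpublished manuscript*

## Abstract

The stability of multielectron bubbles (MEBs) is studied with the electron layer treated quantum mechanically, in the Hartree approximation, and with no restriction on the bubble shape. Within this model we prove that a bubble with at least 5000 electrons is metastable at zero pressure: every continuous route to a lower energy crosses a barrier. For a large number $N$ of electrons we find both ends of the pressure window in which the sphere is metastable. The lower end is the classical explosion pressure. The upper end is a positive pressure proportional to $N^{-11/9}$, whose coefficient is fixed by the compressibility of the layer.

## I. Introduction

A multielectron bubble is a cavity in liquid helium lined with a thin layer of electrons [1,2]. Its energy grows as $N^{4/3}$, so splitting it in two releases energy, and it can persist only behind a barrier. At zero applied pressure, the case closest to experiment, the classical spring constant of the quadrupole mode vanishes [3,4]. The existence of a barrier is then a delicate question.

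Tempere, Silvera and Devreese [5] examined a six-parameter family of shapes with uniform surface charge and found a barrier at zero pressure. Guo, Jin and Maris [6] let the charge redistribute, and their numerical calculation found no barrier for a bubble at rest at any $p\ge0$. They noted that small corrections could reverse this verdict, and computed one, the curvature dependence of the surface tension. Hexatic order provides another [7]. They left open the effect of the electrons' kinetic, exchange and correlation energies on the spring constants. Calculations of the layer's structure [3,8] concern the spherical bubble.

There is a second difficulty. For a classical conductor, positive spring constants do not imply a barrier, because arbitrarily small sharp protrusions lower the energy of the sphere at any charge [9,10]. A proof of metastability must therefore use the electrons' zero-point energy, and it must cover all shapes.

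In this paper we give such a proof in the Hartree approximation. Let $\sigma$ be the surface tension, $\varepsilon$ the dielectric constant and $a=\varepsilon\hbar^2/m_ee^2$. Define

$$
R_0=\Big(\frac{e^2N^2}{16\pi\varepsilon\sigma}\Big)^{1/3},\quad Q_0=\frac{2NR_0}{a},\quad p_0=\frac{3\sigma}{2\cdot4^{1/3}R_0},\quad p_c=\frac{20\gamma}{9}\frac{\sigma}{R_0}Q_0^{-1/3}. \tag{1}
$$

Here $\gamma$ is a constant between 1.17 and 1.22. If $Q_0>10^8$, which in helium holds for $N\ge5000$, we show that the sphere is metastable for $-p_0(1-2Q_0^{-1/3})\le p\le0$. As $N\to\infty$, it remains metastable up to $p_c(1+o(1))$ and is unstable beyond.

The same Hartree functional, without surface tension, has been studied as a model of a charge qubit [11], where the ball is known to be optimal at small charge [12]. MEBs lie in the opposite limit.

## II. The Hartree model for multielectron bubbles

The cavity $\Omega$ may be any bounded set of finite surface area $S$ (in the sense of finite perimeter), connected or not. Its energy is

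$$
E(\Omega)=\sigma S+p|\Omega|+\inf_u\Big\{\frac{\hbar^2}{2m_e}\int|\nabla u|^2+\frac{e^2}{2\varepsilon}\iint\frac{u^2(\mathbf x)u^2(\mathbf y)}{|\mathbf x-\mathbf y|}\Big\}, \tag{2}
$$

where $u\in H^1(\mathbb R^3)$ vanishes almost everywhere outside $\Omega$ and $\int u^2=N$.

Let $B$ be a spherical bubble, and let $\alpha(\Omega)=\min_{\mathbf x}|\Omega\,\triangle\,(B+\mathbf x)|$ be the volume by which $\Omega$ differs from it. We call $B$ *metastable* if there are $c,\delta>0$ such that

$$
E(\Omega)\ge E(B)+c\,\alpha(\Omega)^2\qquad\text{whenever }\alpha(\Omega)\le\delta. \tag{3}
$$

Any path from $B$ to a state of lower energy along which $\alpha$ varies continuously must pass through $\alpha=\delta$. It thus crosses a barrier of at least $c\delta^2$. This includes paths with necks, spikes and any number of fragments.

We measure lengths in units of the radius $R$ of $B$, and energies in units of $\Pi R^3$, where

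$$
Q=\frac{2NR}{a},\qquad \Pi=\frac{e^2N^2}{4\pi\varepsilon R^4Q^2},\qquad \hat p=\frac p\Pi,\qquad \hat\sigma=\frac{\sigma}{\Pi R}=\frac{Q^2}{4}\Big(\frac R{R_0}\Big)^3 .
$$

Then $E=\hat\sigma S+\hat p|\Omega|+\mathcal H(\Omega)$, where $\mathcal H(\Omega)$ is the infimum of

$$
H[u]=\int|\nabla u|^2+\frac12\int u^2W_u,\qquad -\Delta W_u=u^2,\qquad \int u^2=4\pi Q. \tag{4}
$$

### A. The spherical bubble

Since $H$ is strictly convex in $u^2$, the positive minimizer $\psi$ in the unit ball is unique and radial. Let $\lambda$ be its chemical potential, $U=W_\psi-\lambda$ the potential, and $m(r)=r^2F(r)$ the enclosed charge. Then

$$
\psi''+\frac2r\psi'=U\psi,\qquad U'=-F,\qquad m'=r^2\psi^2,\qquad m(1)=Q. \tag{5}
$$

Write $s=-\psi'(1)$ and $\psi_0=\psi(0)$. Radial integrals run over $[0,1]$ unless indicated. We have $\mathcal H(B)=4\pi(Q^2/2+M)$, with

$$
M(Q)=T+\tfrac12I,\qquad T=\int r^2\psi'^2dr,\qquad I=\int r^2F^2dr. \tag{6}
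$$

The function $M$ is convex, because $T$ and $I$ are convex in $\psi^2$. It is smooth by the implicit function theorem, and rescaling the amplitude of $\psi$ gives $QM'=T+I$. Multiplying the first of Eqs. (5) by $r^2\psi$ and integrating gives $U(1)=-(T+I)/Q$.

Put $y=r\psi$, so that $y''=Uy$ and $m'=y^2$. The quantity $\Theta=y'^2-Uy^2=\psi^2+r^2(\psi'^2-\psi\psi'')$ obeys $\Theta'=mm'/r^2$. Hence

$$
\Theta(r)=\psi_0^2+\tfrac12r^2F^2+\int_0^r tF^2dt. \tag{7}
$$

Evaluating (7) at $r=1$, integrating it, and integrating $(\Theta-\psi_0^2)/r^2$ give, in turn,

$$
s^2=\psi_0^2+\tfrac12Q^2+\int rF^2dr, \tag{8}
$$

$$
2T=\psi_0^2+\tfrac12I+\int r(1-r)F^2dr, \tag{9}
$$

$$
2\int\psi'^2dr+\int\frac{\psi^2-\psi_0^2}{r^2}dr=\int\big(\tfrac32-r\big)F^2dr. \tag{10}
$$

By (8) and (9), $s^2=Q^2/2+2T+I/2=Q^2/2+3M-QM'$.

The electrons exert a pressure $|\nabla u|^2$ on the wall. The sphere is therefore in equilibrium when $\hat p+2\hat\sigma=s^2$, that is, at the pressure

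$$
p(R)=\frac{2\sigma}{R}\Big[\Big(\frac{R_0}{R}\Big)^3\Big(1+\frac{4T+I}{Q^2}\Big)-1\Big]. \tag{11}
$$

### B. The electron layer

From now on $Q\ge10^8$, so $Q^{1/3}>464$. Take the trial state $y=(2Q/d)^{1/2}\sin[\pi(1-r)/d]$ on $1-d<r<1$, with $d=5Q^{-1/3}$. It has $T=\pi^2Q/d^2$ and $I\le0.4\,Q^2d/(1-d)^2$. Thus

$$
M\le\tfrac32Q^{5/3}. \tag{12}
$$

The potential $U$ decreases and $U(1)<0$. Let $r_0$ be its zero, with $r_0=0$ if there is none. On $[r_0,1]$ the function $y$ is concave, so $y/(r-r_0)$ decreases and $m\ge Q(r-r_0)^3/(1-r_0)^3$. This gives $I\ge(1-r_0)Q^2/7$.

On $[0,r_0]$ we have $U\ge0$, so $\psi$ and $F$ increase. There (7) gives $y'\ge m/\sqrt2$. Multiplying by $y^2=m'$ and integrating yields $y^3\ge m^2$, that is, $m'\ge m^{4/3}$. We conclude that

$$
1-r_0\le21Q^{-1/3}<0.05,\qquad m(r)\le\frac{27}{(r_0-r)^3}\quad(r<r_0). \tag{13}
$$

In particular $m(3/4)\le3375$. Monotonicity and (12) now give

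$$
F\le6000\ \text{ on }[0,\tfrac34],\qquad \psi(\tfrac12)^2\le3.5\times10^4,\qquad \int F^2dr\le6Q^{5/3}. \tag{14}
$$

As $Q\to\infty$, these bounds and $m\le Q$ also give

$$
\int\psi^2dr=O(Q),\quad \int F\,dr=O(Q^{2/3}),\quad \sup|U|=O(Q^{2/3}),\quad \int(1-r)F^2dr=O(Q^{4/3}). \tag{15}
$$

## III. Energy of a deformed MEB

### A. Small deformations

Let $B$ be in equilibrium, and let $\Omega_\varphi$ be bounded by $r=1+\varphi$, with $\varphi=\sum\varphi_{\ell m}Y_{\ell m}$. Then

$$
E(\Omega_\varphi)-E(B)=\tfrac12\sum k_\ell|\varphi_{\ell m}|^2+o(1)\,\|\varphi\|_{H^1}^2\qquad\text{as }\|\varphi\|_{C^1}\to0. \tag{16}
$$

For the area and volume, this is Fuglede's expansion [13]. For $\mathcal H$, use the map $X(\mathbf x)=[1+\theta(r)\varphi]\mathbf x$, where $\theta$ is smooth, vanishes near $0$ and equals $1$ near $1$. Write $u\circ X=(\det\nabla X)^{-1/2}(\psi+v)$ with $v\in H^1_0(B)$. The determinant does not contain $\nabla\varphi$, and the normalization is independent of $\varphi$.

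Since $\nabla\psi$ is bounded, the terms of $H[u]-\lambda\int u^2$ beyond second order are at most

$$
C(\|\varphi\|_{C^1}+\|v\|_{H^1})(\|\varphi\|_{H^1}^2+\|v\|_{H^1}^2).
$$

For the Coulomb part this uses $\iint|h(\mathbf x)-h(\mathbf y)|^2|\mathbf x-\mathbf y|^{-3}\le C\|h\|_{H^1}^2$ with $h=X-\mathrm{id}$. The quadratic part is coercive for $v\perp\psi$, and the minimizing $v$ tends to zero by uniqueness. Minimizing over $v$ gives (16), which is diagonal by rotational invariance.

Translation invariance gives $k_1=0$. For the radial mode, $k_0=-Rp'(R)/\Pi$. Using $\Pi\propto R^{-6}$ and $Q\propto R$, we obtain

$$
k_0=2(Q^2-\hat\sigma)+10T+I+Q^2M''>0\qquad\text{if }R\le4^{1/3}R_0. \tag{17}
$$

For $\ell\ge1$, the deformation $Y_{\ell m}$ changes $\psi$ by $f(r)Y_{\ell m}$ and $W$ by $w(r)Y_{\ell m}$. With $\Delta_\ell=\partial_r^2+(2/r)\partial_r-\ell(\ell+1)/r^2$,

$$
(-\Delta_\ell+U)f+\psi w=0,\qquad \Delta_\ell w+2\psi f=0,\qquad f(1)=s,\qquad w'(1)=-(\ell+1)w(1). \tag{18}
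$$

Since $\psi''(1)=2s$, the electron pressure on the displaced wall changes by $-2s[f'(1)+2s]Y_{\ell m}$. Therefore

$$
k_\ell=\hat\sigma(\ell-1)(\ell+2)+2(q_\ell+2s^2),\qquad q_\ell=sf'(1). \tag{19}
$$

In particular,

$$
k_2=2(q_2+3s^2-\hat p). \tag{20}
$$

A classical conductor corresponds to $q_2=-3s^2$, so the question is the sign of the quantum correction $q_2+3s^2$.

The number $q_\ell$ is the stationary value, subject to $f(1)=s$, of

$$
D_\ell(f,w)=\int\Big[r^2\big(f'^2+Uf^2+2\psi fw-\tfrac12w'^2\big)+\ell(\ell+1)\big(f^2-\tfrac12w^2\big)\Big]dr-\tfrac{\ell+1}2w(1)^2 .
$$

This functional is concave in $w$. It is convex in $f$, because $\int r^2(v'^2+Uv^2)dr=\int r^2\psi^2g'^2dr$ for $v=\psi g$ with $v(1)=0$. Any trial functions $\bar f,\bar w$ with $\bar f(1)=s$ therefore give two-sided bounds:

$$
\min_fD_\ell(f,\bar w)\le q_\ell\le\max_wD_\ell(\bar f,w). \tag{21}
$$

For $\ell=1$ the solution of (18) is $(-\psi',F)$, and $q_1=-2s^2$. Expanding about it, with $f=-\psi'+\psi g$, gives

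$$
D_\ell(f,F)=-2s^2+\int\psi^2(r^2g'^2+2g^2)dr+(\ell-1)(\ell+2)\int\big(f^2-\tfrac12F^2\big)dr-\tfrac{\ell-1}2Q^2. \tag{22}
$$

Drop the nonnegative terms and use (14). For $\ell\ge3$ this leaves

$$
k_\ell\ge(\ell-1)(\ell+2)\,Q^2\Big[\frac14\Big(\frac R{R_0}\Big)^3-\frac15-6Q^{-1/3}\Big]. \tag{23}
$$

The bracket is positive for $R\ge0.99R_0$.

### B. Arbitrary deformations

We now prove that **if $k_0>0$ and $k_\ell\ge c\ell^2$ for all $\ell\ge2$, then the sphere is metastable.** The argument follows the selection principle of Cicalese and Leonardi [14] and of Acerbi, Fusco and Morini [15]. That method needs an electronic energy which is Lipschitz in volume. Ours is not, so we first replace it by one that is.

*Step 1: nearly spherical shapes.* Centring $\Omega_\varphi$ makes $\varphi_{1m}$ of second order. Equation (16) then gives (3), with some constant $c_0$, for all $\varphi$ small in $C^1$.

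*Step 2: a penetrable wall.* Define

$$
\mathcal H_\Lambda(\Omega)=\inf_u\big\{H[u]+\Lambda\,|\{u\neq0\}\setminus\Omega|\big\},
$$

where $u$ is normalized as in (4) but need not vanish outside $\Omega$. Clearly $\mathcal H_\Lambda\le\mathcal H$ and $|\mathcal H_\Lambda(\Omega)-\mathcal H_\Lambda(\Omega')|\le\Lambda|\Omega\triangle\Omega'|$. We claim that, for some $\Lambda$, equality $\mathcal H_\Lambda(\Omega_\varphi)=\mathcal H(\Omega_\varphi)$ holds for all $\varphi$ small in $C^{1,1/4}$.

Let $z\ge0$ be the minimizer in $\Omega=\Omega_\varphi$, with potential $U_z$. Schauder estimates [16] give $|\nabla z|\le L$ uniformly in $\varphi$. Set

$$
b(u,v)=\int_{\mathbb R^3}(\nabla u\cdot\nabla v+U_zuv).
$$

For a competitor $u\ge0$, convexity of the Coulomb energy gives $H[u]-H[z]\ge b(u,u)$. Write $u=tz+v$ with $v\perp z$ and $0\le t\le1$, and put $A=\{u>0\}\setminus\Omega$. Green's formula gives $b(z,z)=0$ and $b(z,v)=\oint_{\partial\Omega}u\,\partial_nz$. Hence

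$$
H[u]-H[z]\ge b(v,v)-2L\oint_{\partial\Omega}u .
$$

Outside $\Omega$ we have $u=v$, and the exterior trace inequality gives

$$
\oint_{\partial\Omega}u\le C\int_{A}(|\nabla u|+u)\le C|A|^{1/2}\|v\|_{H^1}.
$$

There is also an $\eta>0$ such that $b(v,v)\ge c\|v\|_{H^1}^2$ when $|A|$ and $\|\varphi\|_{C^{1,1/4}}$ are at most $\eta$. Suppose not, and take a sequence with $\varphi\to0$, $|A|\to0$, $\|v\|_{H^1}=1$ and $b(v,v)\le o(1)$. Then $z\to\psi$, and $U_z\to U$ uniformly. By Sobolev's inequality the $L^2$ norm of $v$ outside $B$ tends to zero, so a subsequence converges in $L^2$. Its limit lies in $H_0^1(B)$, is orthogonal to $\psi$ and has nonpositive energy for $-\Delta+U$. The limit therefore vanishes, since $\psi$ is the simple ground state. But then $b(v,v)\to1$, a contradiction.

It follows that $H[u]-H[z]\ge-C'|A|$ when $|A|\le\eta$. For $|A|>\eta$ the penalty alone exceeds $H[z]$ once $\Lambda$ is large. This proves the claim.

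*Step 3: all shapes.* Suppose (3) fails for $c=c_0/2$ and every $\delta$. Then there are shapes $\Omega_j$, suitably translated, with $d_j=\alpha(\Omega_j)=|\Omega_j\triangle B|\to0$ and $J(\Omega_j)<J(B)$, where

$$
J=\hat\sigma S+\hat p|\Omega|+\mathcal H_\Lambda-\tfrac12c_0\min(\alpha,1)^2 .
$$

The terms other than $S$ are Lipschitz in volume. The isoperimetric inequality gives $S(\Omega)\ge S(B)-3|\Omega\triangle B|$. Thus $J(\Omega)\ge J(B)-K|\Omega\triangle B|$ for some $K$.

Let $\Omega_j'$ minimize $J+2K(|\Omega\triangle B|-d_j)_+$ among subsets of a large ball containing $\Omega_j$. Comparison with $\Omega_j$ gives $J(\Omega_j')<J(B)$ and $|\Omega_j'\triangle B|<2d_j$. Intersection with a ball does not increase area, so minimality implies

$$
S(\Omega_j')\le S(G)+C|G\triangle\Omega_j'|\qquad\text{for every shape }G,
$$

with $C$ independent of $j$.

We use the following regularity theorem [14,15,17]. Sets that satisfy this inequality and converge to $B$ in volume are eventually of the form $\Omega_{\varphi_j}$, with $\varphi_j\to0$ in $C^{1,\beta}$ for every $\beta<1/2$. Steps 1 and 2 then give $J(\Omega_j')\ge J(B)$. This contradiction proves (3).

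## IV. Results and discussions

### A. Zero pressure

**If $Q_0>10^8$, the spherical bubble is metastable at $p=0$.**

By (11) and (12), there is an equilibrium with $R_0<R<4^{1/3}R_0$. Equations (17) and (23) dispose of all modes except $\ell=2$. For that mode we insert (8) and (10) into (22) and use (21):

$$
q_2+3s^2\ge\int(1-r)F^2dr+\psi_0^2-2\int\frac{\psi^2-\psi_0^2}{r^2}dr-\Gamma, \tag{24}
$$

where

$$
\Gamma=\sup_g\int\big[4(\psi^2)'g-\psi^2(r^2g'^2+6g^2)\big]dr .
$$

The first term of (24) measures the thickness of the layer. Cauchy–Schwarz gives $y^2\le T(1-r)$, so $F\ge m\ge Q-T(1-r)^2/2$. The last expression vanishes inside $[0,1]$, since $T\ge\pi^2Q$. Integrating over the range where it is positive,

$$
\int(1-r)F^2dr\ge\frac{Q^3}{3T}\ge\frac29Q^{4/3}. \tag{25}
$$

The negative terms are controlled by

$$
Y=\int_0^{1/2}\frac{\psi^2-\psi_0^2}{r^2}dr+\int_{1/2}^1\frac{\psi^2}{r^2}dr .
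$$

On $[0,1/2]$, Eq. (5) gives $\psi'\le U(0)r\psi/3$. The first integrand is thus at most $\psi(1/2)^2\min(U(0)/3,r^{-2})$. Since $U(0)\le\int F\,dr\le\sqrt6\,Q^{5/6}$, the first integral is at most $2\psi(1/2)^2\sqrt{U(0)/3}\le1.4Q$. The second is at most $16\,m(3/4)+(4/3)^4Q\le3.2Q$. Hence $Y\le5Q$.

To bound $\Gamma$, put $h=(1-2r)_+$ and integrate by parts:

$$
\int(\psi^2)'g\,dr=-\int(\psi^2-\psi_0^2h)g'dr-2\psi_0^2\int_0^{1/2}g\,dr .
$$

Completing the squares in $g'$ and $g$, and using $\psi\ge\psi_0$ on $[0,1/2]$, we find

$$
\Gamma\le4\int\frac{(\psi^2-\psi_0^2h)^2}{r^2\psi^2}dr+\frac83\int_0^{1/2}\frac{\psi_0^4}{\psi^2}dr\le8Y+18\psi_0^2 .
$$

Altogether,

$$
q_2+3s^2\ge\tfrac29Q^{4/3}-51Q\ge\tfrac1{10}Q^{4/3}. \tag{26}
$$

So $k_2>0$, and Sec. III B gives the barrier. This covers the case $N=10^4$ treated in Ref. [5], for which $Q_0=3.8\times10^8$. All the inequalities have room to spare, so the barrier persists at small positive pressure.

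### B. Effect of positive pressure

**Fix $\kappa\in(0,1)$ and a maximal pressure $p_{\max}$. For all sufficiently large $N$, the spherical bubble is metastable for $0\le p\le(1-\kappa)p_c$. For $(1+\kappa)p_c\le p\le p_{\max}$, every spherical equilibrium is unstable to a quadrupole deformation.**

The proof requires the leading term of $q_2+3s^2$. We use trial functions that let the layer change its thickness as charge flows along the wall.

Choose a smooth function $\xi(r)$, independent of $Q$ and vanishing near $r=0$, with $\xi(1)=1$, $\xi'(1)=-1/3$ and $\xi''(1)=1$. Define $\zeta$ and $\chi$ by

$$
2\zeta'=\xi''-\frac{2\xi'}r-\frac{4\xi}{r^2},\qquad \zeta(1)=\frac23,\qquad \chi=4\xi'+2\zeta .
$$

Then $\chi(1)=0$ and $\chi'(1)=5/3$. Take

$$
\bar f=-\xi\psi'+\zeta\psi,\qquad \bar w=\xi F-2\xi'U. \tag{27}
$$

From (5), $\bar w'=3\xi'F+\xi F'-2\xi''U$ and $F'(1)=-2Q$. Hence

$$
\bar f(1)=s,\qquad \bar f'(1)=-3s,\qquad \bar w'(1)=-3\bar w(1).
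$$

The residuals in (18) are

$$
\rho_1=(-\Delta_2+U)\bar f+\psi\bar w=-\psi\,\Delta_2\zeta,
$$

$$
\rho_2=\Delta_2\bar w+2\psi\bar f=r^{-2}(\chi r^2F)'-2U\Delta_2\xi'.
$$

Note that $r^2\Delta_2\zeta$ is smooth on $[0,1]$, because $\zeta$ is constant near $0$.

By (15), both bounds in (21) are close to $D_2(\bar f,\bar w)$. Varying $f$ lowers it by at most $\frac16\int r^4\rho_1^2dr=O(Q)$. For $w$, integrate the first term of $\rho_2$ by parts, using $\chi(1)=0$. Varying $w$ then raises $D_2$ by at most

$$
\tfrac12\int\chi^2r^2F^2dr+C\sup U^2=O(Q^{4/3}).
$$

It remains to evaluate

$$
D_2(\bar f,\bar w)=-3s^2+\int r^2\bar f\rho_1dr+\frac12\int r^2\bar w\rho_2\,dr .
$$

The first integral is $O(Q)$ after an integration by parts. The last term equals $-\frac12\int\chi r^2F\bar w'dr+O(Q^{4/3})$, and its part containing $U$ is again $O(Q^{4/3})$. One more integration by parts gives

$$
q_2+3s^2=\int\Big[\tfrac14(\xi\chi r^2)'-\tfrac32\xi'\chi r^2\Big]F^2dr+O(Q^{4/3}).
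$$

The bracket equals $5/12$ at $r=1$, so by (15) the integral is $\frac5{12}I+O(Q^{4/3})$. Equation (9) gives $I=4T+O(Q^{4/3})$. Therefore

$$
q_2+3s^2=\tfrac59M+O(Q^{4/3}). \tag{28}
$$

The energy $M$ is that of a flat layer to leading order. Define

$$
\gamma=\inf\int_0^\infty\big(G'^2+\tfrac12\mu^2\big)dx,\qquad \mu(x)=\int_x^\infty G^2,\qquad G(0)=0,\quad\mu(0)=1 .
$$

Since $T=\int y'^2dr$ and $I\ge\int m^2dr$, scaling gives $M\ge\gamma Q^{5/3}$. Compactly supported near-minimizers, rescaled to a depth of order $Q^{-1/3}$, give the reverse inequality in the limit. Thus $M=\gamma Q^{5/3}(1+o(1))$.

The Fang–Howard function $G\propto xe^{-bx/2}$ [18] gives $\gamma\le\frac34(33/16)^{2/3}<1.22$. For a lower bound, regard $\nu=G^2$ as a function of $\mu$, vanishing at $\mu=0$ and $\mu=1$. The functional becomes $\int_0^1(\nu'^2/4+\mu^2/2\nu)\,d\mu$. With $k=K(1-\mu)^{-4/3}$ we have

$$
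\frac{\mu^2}{2\nu}\ge\mu\sqrt{2k}-k\nu,\qquad \int_0^1\Big(\frac{\nu'^2}4-k\nu\Big)d\mu\ge-\frac{27}4K^2 .
$$

Hence $\gamma\ge\frac94\sqrt{2K}-\frac{27}4K^2$, which exceeds 1.17 at $K=72^{-1/3}$.

Now let $0\le p\le p_{\max}$ and put $x=pR/\sigma$. Equation (11) forces $R\ge\mathrm{const}\cdot N^{1/2}$, so $Q\to\infty$. In equilibrium $\hat p/s^2=x/(x+2)$, and $s^2\sim Q^2/2$. By (20) and (28), $k_2$ is positive precisely when

$$
\frac{x}{x+2}<\frac{10}9\gamma\,Q^{-1/3}(1+o(1)).
$$

This fails unless $x\to0$. When $x\to0$, Eq. (11) gives $R/R_0\to1$, and the condition becomes $p<p_c(1+o(1))$. In that range (17) and (23) apply, and Sec. III B completes the proof.

The threshold has a simple meaning. At areal density $n$, the layer stores an energy $\epsilon(n)\propto n^{5/3}$ per unit area. Equation (1) can be written as

$$
p_c=\frac{n^2\epsilon''(n)}{2R_0}.
$$

A quadrupole deformation moves charge towards the tips, and the layer resists this compression.

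For $N=10^4$ the leading term is $p_c\approx1.2$ Pa. The quadrupole spring constant at $p=0$ is then $2p_cR_0^3\approx3\times10^{-11}$ erg. The curvature correction of Ref. [6], which we have not included, gives $1.1\times10^{-11}$ erg with the same sign. Our term grows as $N^{7/9}$ and theirs as $N^{2/3}$.

### C. Effect of negative pressure

**If $Q_0>10^8$, the spherical bubble is metastable for $-p_0(1-2Q_0^{-1/3})\le p\le0$. For $p\le-p_0$ no spherical equilibrium exists.**

Equations (11) and (12) give $p(R_0)>0$ and

$$
p(4^{1/3}R_0)=-p_0\Big[1-\frac{4T+I}{3Q^2}\Big]\le-p_0(1-2Q_0^{-1/3}).
$$

Every pressure in the stated range therefore has an equilibrium with $R_0<R\le4^{1/3}R_0$. Its spring constants satisfy the hypothesis of Sec. III B, by (17), (20), (23) and (26).

Conversely, (11) gives

$$
p(R)>\frac{2\sigma}{R}\Big[\Big(\frac{R_0}R\Big)^3-1\Big]\ge-p_0
$$

for every $R$. Here $-p_0$ is the classical explosion pressure [4,6]. For $N=10^4$, $p_0=3.2$ mbar, so the result includes the example $p=-3$ mbar of Ref. [5].

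## V. Conclusions

In the Hartree approximation, the zero-point motion of the electrons stabilizes a multielectron bubble in two ways. It makes the layer resist compression, which gives the quadrupole mode a positive stiffness at zero pressure. It also removes the instability to fine protrusions. The sphere is then separated by a barrier from all states of lower energy, whatever the intermediate shapes. For large $N$ this holds in the asymptotically sharp window $-p_0<p<p_c$.

The zero-pressure metastability proposed in Ref. [5] is thus recovered, although the charge redistributes freely, as Ref. [6] requires. The mechanism is different from that of Ref. [5].

Two limitations remain. First, we have proved that the barrier is positive but have not evaluated its height, and our result does not confirm the estimate of 0.2 eV per electron in Ref. [5]. Second, the model omits Fermi statistics, exchange and correlation. The correlation energy is not small compared with the layer energy, and its effect on the threshold in real helium is not settled here.
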